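\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}
\title{A short proof of well-posedness of the obstacle problem\\ for the generalized Dean--Kawasaki equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Zhang on existence, uniqueness and $L^1$-contraction for the generalized Dean--Kawasaki equation with a continuous upper or lower obstacle. One doubling inequality, with a one-sided kernel, yields uniqueness, continuity in time and the strong convergence of a projection scheme. The proof needs fewer hypotheses on the coefficients. The original statement requires one correction: an upper obstacle must be assumed positive. Two examples show that both uniqueness and existence can fail when it has zeros.
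\end{abstract}

\section{Introduction}

This paper concerns nonnegative solutions on the torus $\T^d$ of
\begin{equation}\label{eq:main}
\partial_tu=\Delta\Phi(u)-\nabla\cdot\big(\sigma(u)\circ\dot\xi^F+g(u)\big)-\iota\nu,
\qquad \iota(u-\psi)\le0 .
\end{equation}
The obstacle $\psi\geq0$ is continuous, and the sign $\iota$ is $+1$ for an upper obstacle and $-1$ for a lower one. The unknown measure $\nu\ge0$ enforces the constraint. The noise is white in time and correlated in space. The model cases are $\Phi(r)=r^m$ with $m>0$, and $\sigma(r)=\sqrt r$.

Liu and Zhang \cite{LZ} defined stochastic kinetic solutions of \eqref{eq:main} and stated a well-posedness theorem for them. We keep their definition and give a different proof.

\subsection{Main results}

\begin{theorem}[Theorems \ref{thm:unique} and \ref{thm:exist}, Appendix \ref{app}]
Let Assumptions \ref{ass:data} and \ref{ass:coef} hold. Solutions are understood in the sense of Definition \ref{def:sol}.
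\begin{itemize}
\item[(a)] For an upper obstacle $\psi>0$, there is exactly one solution $(u,\nu)$.
\item[(b)] For a lower obstacle $\psi\ge0$, there is at most one solution. One exists under Assumption \ref{ass:lower}.
\item[(c)] In both cases $u$ has a version with paths in $C([0,T);L^1(\T^d))$. Two solutions satisfy, almost surely for every $t\in[0,T)$,
\[
\|u_1(t)-u_2(t)\|_{L^1(\T^d)}\le\|u_{1,0}-u_{2,0}\|_{L^1(\T^d)} .
\]
\item[(d)] For an upper obstacle with zeros, uniqueness and (c) hold among solutions with $\nu(\{\psi=0\})=0$. Without this restriction uniqueness and contraction can fail. It can also happen that no solution exists.
\end{itemize}
\end{theorem}

Parts (a)--(c) give the main theorem of \cite{LZ}, with one exception. That theorem also admits upper obstacles with zeros, and by (d) it is false in that generality. The gap is in the proof of \cite[Proposition 3.4]{LZ}, where a limit equal to $\nu(\{\psi>0\})$ is identified with the total mass of $\nu$.

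Otherwise our hypotheses are weaker. Condition 6 of \cite[Assumption 3.1]{LZ} is never used. The existence hypothesis \cite[Assumption 4.4]{LZ} is not needed in (a), and only two of its eight conditions are needed in (b).

\subsection{Kinetic comparison and projection}

The proof rests on three observations.

\textbf{(I)} We double variables with a kernel supported where the level of $u_1$ exceeds that of $u_2$ by at least $\delta$. Two such levels cannot both be compatible with the obstacle when the relevant one equals $\psi$. One reflection term therefore vanishes identically, and the other has a good sign.

\textbf{(II)} Projecting onto the constraint at a fixed time produces exactly a reflection term and a nonnegative kinetic measure. So we may alternate an obstacle-free evolution with projections, and the resulting scheme satisfies the kinetic equation of the obstacle problem.

\textbf{(III)} The doubling inequality sees the coefficients only on the support of a cutoff. With a logarithmic cutoff its errors are small uniformly along the scheme. Hence we can refine the time grid and remove the regularization of the coefficients at once, and the scheme is Cauchy in $L^1$.

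\subsection{Comments on the proof}

The argument of \cite{LZ} uses a three-parameter approximation, $L^p$ estimates, a second doubling argument for the penalized equations, a Skorokhod representation with martingale identification, and an energy identity for the initial trace. It also refers to the proofs in \cite{FG} for several terms of the doubling argument and for the penalized equation with singular coefficients.

None of these steps occurs here. We use no result of \cite{LZ}. The only SPDE theorem we import is existence for the \emph{obstacle-free, uniformly parabolic} equation with \emph{regular} coefficients (Theorem \ref{thm:FG}). The obstacle, the degeneracy and the square root are all treated below.

\subsection{Overview of the literature}

The equation goes back to Dean \cite{Dean} and Kawasaki \cite{Kaw}. Its kinetic theory without obstacle is due to Fehrman and Gess \cite{FG}. From them we take the localization away from zero, and the use of the mass balance to control the kinetic measure there. Doubling at the kinetic level for degenerate parabolic equations is due to Chen and Perthame \cite{CP}. One-sided time limits, and the comparison of a kinetic function with itself, are used as in Debussche and Vovelle \cite{DV}.

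Evaluating the reflection term at the obstacle is an idea of Du and Liu \cite{DL}, brought to the kinetic setting in \cite{LZ}. Our test function for excluding jumps is a bounded variant of the one in \cite[Lemma A.2]{LZ}. The sequel \cite{LZ2} treats first-order equations by penalization, and excludes atoms at the initial time using an assumed trace condition.

Projection schemes are classical; see Moreau \cite{Mo} and, for constrained conservation laws, Berthelin \cite{Be}. The logarithmic cutoff is in the spirit of Yamada and Watanabe \cite{YW}. Existence by an $L^1$ Cauchy estimate appears for stochastic porous medium equations in \cite{DGG}. Example \ref{ex:exist} is a stochastic analogue of the nonexistence phenomenon for very fast diffusion \cite{Va}.

\subsection{Organization of the paper}

Section \ref{sec:pre} contains the hypotheses and the notion of solution. Section \ref{sec:unique} proves uniqueness and Section \ref{sec:exist} proves existence. The two counterexamples are in Appendix \ref{app}.

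\section{Preliminaries}\label{sec:pre}

The torus has volume one and $Q_T=\T^d\times[0,T)$. We write $\int_x$ for the integral over $\T^d$, $\|\cdot\|_p$ for the norm of $L^p(\T^d)$, and $\la\cdot,\cdot\ra$ for the integral of a product over $\T^d\times(0,\infty)$. In $\int_{[0,t]}\cdots\dd q$ and $\nu([0,t])$ only the time variable is restricted. Repeated indices $k$ are summed.

\subsection{The assumptions on the noise, the obstacle and the coefficients}

Let $B^k$, $k\in\mathbb N$, be independent $d$-dimensional Brownian motions for a complete filtration $(\mathcal F_t)$. We take the filtration right-continuous, which does not change the predictable processes on $(0,T]$. For $f_k\in C^1(\T^d)$ put
\[
\xi^F=f_kB^k,\qquad F_1=f_kf_k,\qquad F_2=f_k\nabla f_k,\qquad F_3=\nabla f_k\cdot\nabla f_k .
\]

\begin{assumption}\label{ass:data}
\begin{itemize}
\item[(i)] $F_1,F_2,F_3$ are continuous and $\nabla\cdot F_2$ is bounded.
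\item[(ii)] $\psi$ is continuous on $Q_T$ and $0\le\psi\le M$ for a constant $M$.
\item[(iii)] $u_0\in L^1(\Omega\times\T^d)$ is nonnegative and $\mathcal F_0$-measurable, and $\iota(u_0-\psi(\cdot,0))\le0$.
\end{itemize}
\end{assumption}

This is \cite[Assumption 2.1]{LZ}, with the bound $M$ that is used there made explicit. Next come conditions 1--5 of \cite[Assumption 3.1]{LZ}. Set $\sigma_*(r)=\sup_{[0,r]}|\sigma|$.

\begin{assumption}\label{ass:coef}
The functions $\Phi,\sigma,g$ are continuous on $[0,\infty)$, and:
\begin{enumerate}
\item $\Phi,\sigma\in C^{1,1}_{\rm loc}((0,\infty))$ and $g\in C^1((0,\infty);\mathbb R^d)$;
\item $\Phi(0)=0$ and $\Phi'>0$ on $(0,\infty)$;
\item $\limsup_{r\downarrow0}\sigma^2(r)/r<\infty$;
\item either $(\sigma\sigma')(r)\to0$ as $r\downarrow0$, or $\nabla\cdot F_2=0$;
\item $\sigma_*^2(r)\le c(1+r+\sigma^2(r))$ for all $r\ge0$.
\end{enumerate}
\end{assumption}

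\subsection{The kinetic formulation of the obstacle problem}

Let $\chi=\one_{\{0<\xi<u\}}$ and $\chi_0=\one_{\{0<\xi<u_0\}}$. On $\{u>0\}$ define
\[
G_k=\nabla(\sigma(u)f_k),\qquad
A=\Phi'(u)\nabla u+\tfrac12\sigma'(u)f_kG_k,\qquad
R=\tfrac12\sigma(u)\nabla f_k\cdot G_k .
\]
For a test function $\phi$ with compact support in $\{\xi>0\}$ put
\[
D(\phi)=\int_x\big[-A\cdot\nabla_x\phi+R\,\partial_\xi\phi-\phi\,\nabla\cdot g(u)\big]_{\xi=u}.
\]
For $\iota=1$ the following is \cite[Definition 2.3]{LZ} in this notation. For $\iota=-1$ the constraint and the sign of $\nu$ are reversed.

\begin{defn}\label{def:sol}
Let $u\in L^1(\Omega\times Q_T)$ be nonnegative and predictable, and let $\nu\ge0$ be a predictable Radon measure on $Q_T$. The pair $(u,\nu)$ is a \emph{stochastic kinetic solution} if there is a predictable, locally finite measure $q\ge0$ on $\T^d\times(0,\infty)\times[0,T]$ such that the following hold, the pathwise statements almost surely.
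\begin{itemize}
\item[(i)] $\iota(u-\psi)\le0$ a.e., and $\E\nu(Q_T)<\infty$.
\item[(ii)] $-\int_0^T\alpha'\|u\|_1\dd t+\iota\int\alpha\dd\nu=\alpha(0)\|u_0\|_1$ for all $\alpha\in C_c^\infty([0,T))$.
\item[(iii)] $\tau^{-1}\int_0^\tau\|u(t)-u_0\|_1\dd t\to0$ as $\tau\downarrow0$.
\item[(iv)] $\sigma(u)\in L^2(\Omega\times Q_T)$ and $g(u)\in L^1(\Omega\times Q_T)$.
\item[(v)] $\pi_N(u):=(u\wedge N)\vee N^{-1}\in L^2(\Omega\times[0,T];H^1(\T^d))$ for all $N\in\mathbb N$.
\item[(vi)] $q\ge\delta_0(\xi-u)\Phi'(\xi)|\nabla u|^2$.
\item[(vii)] $\E q(\T^d\times[N,N+1]\times[0,T))\to0$ as $N\to\infty$.
\item[(viii)] For every $\phi\in C^1_c(\T^d\times(0,\infty)\times[0,T))$,
\begin{align*}
-\int_0^T\la\chi,\partial_t\phi\ra\dd t={}&\la\chi_0,\phi(0)\ra+\int_0^TD(\phi)\dd t-\int_0^T\!\!\int_x\phi(x,u,t)G_k\cdot\mathrm dB^k_t\\
&-\int\partial_\xi\phi\dd q-\iota\int\phi(x,\psi,t)\dd\nu .
\end{align*}
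\end{itemize}
We call $(u,\nu,q)$ a \emph{triple} if it satisfies all this except possibly (iii) and the inequality $\iota(u-\psi)\le0$, with $\nu$ and $q$ only required to be adapted.
\end{defn}

Consider a triple. Condition (ii) says that
\begin{equation}\label{eq:mass}
\|u(t)\|_1+\iota\nu([0,t])=\|u_0\|_1
\end{equation}
for a.e.\ $t$. Sums of products $\alpha(t)\phi(x,\xi)$ are dense among the test functions. So (viii) says that for each $\phi\in C^1_c(\T^d\times(0,\infty))$ and a.e.\ $t$,
\begin{equation}\label{eq:kin}
\begin{aligned}
\la\chi(t),\phi\ra={}&\la\chi_0,\phi\ra+\int_0^tD(\phi)\dd s-\int_0^t\!\!\int_x\phi(x,u)G_k\cdot\mathrm dB^k_s\\
&-\int_{[0,t]}\partial_\xi\phi\dd q-\iota\int_{[0,t]}\phi(x,\psi)\dd\nu .
\end{aligned}
\end{equation}
The right side is c\`adl\`ag. Using a countable dense set of $\phi$ and weak-$*$ compactness in $L^\infty$, we redefine $\chi(t)$ on a null set of times so that it is weak-$*$ c\`adl\`ag and \eqref{eq:kin} holds for all $t<T$. Put $\chi(t+)=\chi(t)$ and $\chi(0-)=\chi_0$.

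As weak-$*$ limits, the functions $\chi(t\pm)$ take values in $[0,1]$ and are nonincreasing in $\xi$. They are integrable by \eqref{eq:mass}. Call a time $t$ \emph{admissible} for $u$ if
\begin{equation}\label{eq:adm}
\iota\big(\chi(t)-\one_{\{\xi<\psi(\cdot,t)\}}\big)\le0\quad\text{a.e.}
\end{equation}
If $\iota(u-\psi)\le0$ a.e., then by continuity of $\psi$ every $t$ is admissible, and $\chi(t-)$ also satisfies \eqref{eq:adm}.

\section{Uniqueness of stochastic kinetic solutions}\label{sec:unique}

Assumptions \ref{ass:data} and \ref{ass:coef} are in force from now on. For $h\in C_c^\infty((0,\infty))$ define the bounded functions
\[
e_h(x,r)=\tfrac12F_3(x)\,h(r)\sigma^2(r)-\tfrac12\nabla\cdot F_2(x)\int_0^rh\sigma\sigma',\qquad
\gamma_h(r)=\int_0^rh\sigma .
\]
For a predictable $v\ge0$ put
\[
I_h[v](t)=\int_0^t\!\!\int_xe_h(x,v)\dd s-\int_0^t\!\!\int_x\gamma_h(v)\nabla f_k\cdot\mathrm dB^k_s .
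\]
Suppose that $v$ satisfies (v) and $\varphi\in C_c^\infty((0,\infty))$. Form $R$ and $G_k$ with $v$ in place of $u$. The chain rule and integration by parts in $x$ give
\begin{equation}\label{eq:ibp}
\int_0^t\!\!\int_x\big(\varphi'(v)R-\varphi(v)\nabla\cdot g(v)\big)\dd s-\int_0^t\!\!\int_x\varphi(v)G_k\cdot\mathrm dB^k_s=I_{\varphi'}[v](t).
\end{equation}
Here the term with $g$ is a divergence, and we used $\varphi(r)\sigma(r)-\int_0^r\varphi\sigma'=\gamma_{\varphi'}(r)$. Integration by parts in $r$ also gives
\begin{equation}\label{eq:eh}
|e_h(x,r)|\le C\Big(|h(r)|\sigma^2(r)+\int_0^r|h'|\sigma^2\Big).
\end{equation}

Fix an even $\zeta\in C_c^\infty((-2,2))$ that equals $1$ on $[-1,1]$ and is nonincreasing on $[0,2)$. For $L\in\mathbb N$ let
\[
\varphi_L(\xi)=\zeta(L^{-1}\log\xi),\qquad \varphi_L'=a_L-b_L ,
\]
where $a_L,b_L\ge0$ have integral one and are supported in $[e^{-2L},e^{-L}]$ and $[e^L,e^{2L}]$ respectively. Then $\varphi_L\uparrow1$ on $(0,\infty)$, and
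\[
a_L+b_L\le \frac C{L\xi},\qquad |b_L'|\le \frac C{L\xi^2}.
\]
Conditions 3 and 4 of Assumption \ref{ass:coef} imply
\begin{equation}\label{eq:zero}
\sup_{x,r}\big(|e_{a_L}|+|\gamma_{a_L}|\big)\to0\quad\text{as }L\to\infty .
\end{equation}
By \eqref{eq:eh},
\begin{equation}\label{eq:inf}
|e_{b_L}(x,r)|\le\frac CL\one_{\{r>1\}}\Big(\frac{\sigma^2(r)}r+\int_1^r\frac{\sigma^2(\xi)}{\xi^2}\dd\xi\Big)\le\frac CL\sigma_*^2(r),
\qquad|\gamma_{b_L}(r)|\le\one_{\{r>e^L\}}\sigma_*(r).
\end{equation}

\begin{lem}\label{lem:entropy}
Let $(u,\nu,q)$ be a triple.
\begin{itemize}
\item[(a)] As $L\to\infty$, $\E\int_{[0,T)} b_L\dd q\to0$. For predictable $0\le v\le u$, both $I_{a_L}[v]$ and $I_{b_L}[v]$ tend to $0$ in probability, uniformly in $t$.
\item[(b)] If $\iota=-1$, then $\nu(\{\psi=0\})=0$ almost surely.
\item[(c)] Suppose that $\nu(\{\psi=0\})=0$ almost surely. Then $\int_{[0,t]}|\varphi_L'|\dd q\to0$ in probability for each $t<T$. Moreover, if $S(0)=0$ and $h=S''\in C_c^\infty((0,\infty))$, then almost surely for all $t<T$,
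\begin{equation}\label{eq:entropy}
\la\chi(t),S'\ra+\int_{[0,t]}h\dd q+\iota\int_{[0,t]}S'(\psi)\dd\nu=\int_xS(u_0)+I_h[u](t).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
The first claim in (a) follows from (vii), because $\sum_N\sup_{[N,N+1]}b_L\le C$. By (iv) and condition 5 we have $\sigma_*(u)\in L^2(\Omega\times Q_T)$. So the second claim follows from \eqref{eq:zero}, \eqref{eq:inf}, dominated convergence and Doob's inequality.

If $S'$ has compact support in $(0,\infty)$, then \eqref{eq:entropy} is just \eqref{eq:kin} combined with \eqref{eq:ibp}. Take $S'=\varphi_L$. By (a) and \eqref{eq:mass}, for a.e.\ $t$ we have, in probability,
\[
\int_{[0,t]}a_L\dd q\to\|u_0\|_1-\|u(t)\|_1-\iota\int_{[0,t]}\one_{\{\psi>0\}}\dd\nu=\iota\int_{[0,t]}\one_{\{\psi=0\}}\dd\nu .
\]
The left side is nonnegative and nondecreasing in $t$. This proves (b) and the first claim in (c).

For general $S$, apply the compactly supported case to $S'\varphi_L$. For large $L$ its derivative is $h+S'(0)a_L-S'(\infty)b_L$. The contributions of $a_L$ and $b_L$ vanish as $L\to\infty$.
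\end{proof}

The next lemma is the only doubling argument in the paper.

\begin{lem}\label{lem:double}
Let $(u_i,\nu_i,q_i)$, $i=1,2$, be triples with data $u_{i,0}$. Suppose that, almost surely,
\begin{itemize}
\item if $\iota=1$, then $\nu_2$-almost every time is admissible for $u_1$;
\item if $\iota=-1$, then $\nu_1$-almost every time is admissible for $u_2$.
\end{itemize}
Let $\varphi\in C_c^\infty((0,\infty))$ with $0\le\varphi\le1$. Then almost surely, for all $t<T$,
\begin{equation}\label{eq:double}
\begin{aligned}
\la\chi_1(t\pm)(1-\chi_2(t\pm)),\varphi\ra\le{}&\|(u_{1,0}-u_{2,0})^+\|_1+\int_{[0,t]}|\varphi'|\dd(q_1+q_2)\\
&+I_{\varphi'}[u_1](t)-I_{\varphi'}[u_1\wedge u_2](t).
\end{aligned}
\end{equation}
The two triples may solve equations with different coefficients, provided that $\Phi',\sigma,g$ agree near the support of $\varphi$.
\end{lem}

\begin{proof}
Work on $[0,T']$ with $T'<T$. Let $\kappa\ge0$ be a smooth mollifier on $\T^d$ supported in $\{|x|<\varsigma\}$. Let $\rho$ be a smooth probability density \emph{supported in $(\delta,2\delta)$}, with $\rho\le C/\delta$. Put
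\[
w(\xi,\eta)=\varphi(\eta)\rho(\xi-\eta),\qquad K(x,\xi,y,\eta)=\kappa(x-y)w(\xi,\eta),
\]
\[
Z(t)=\la\chi_1(t)\otimes(1-\chi_2(t)),K\ra .
\]
For small $\delta$, $w$ is supported in $J\times J$, where $J$ is a fixed compact neighbourhood of $\operatorname{supp}\varphi$ in $(0,\infty)$. Only the coefficients on $J$ will occur. Quantities with index $1$ are evaluated at $x$, and those with index $2$ at $y$.

\emph{Step 1: the product rule.} If $K$ were a product of functions of $(x,\xi)$ and $(y,\eta)$, then $Z$ would be a product of two processes given by \eqref{eq:kin}. Each is a continuous martingale plus a process of finite variation. By the product rule, $Z(t)-Z(0-)$ would be the sum of three contributions:
\begin{itemize}
\item the increments in \eqref{eq:kin} for $u_1$, with test function $\phi_1(x,\xi)=\la1-\chi_2(s),K(x,\xi,\cdot)\ra$;
\item the increments in \eqref{eq:kin} for $u_2$, with test function $\phi_2(y,\eta)=-\la\chi_1(s),K(\cdot,y,\eta)\ra$;
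\item the covariation $-\int_0^t\int_{x,y}\kappa\,w(u_1,u_2)\,G_{k,1}\cdot G_{k,2}\dd s$.
\end{itemize}
To account for jumps, one of $\phi_1,\phi_2$ must be taken at $s-$. We take $\phi_1$ at $s-$ if $\iota=1$, and $\phi_2$ at $s-$ if $\iota=-1$. Our $K$ is a $C^1$ limit of finite sums of products with a common compact support. Every term is continuous under such limits, so the formula holds for $K$.

\emph{Step 2: the obstacle terms.} These are
\[
-\iota\int\phi_1(x,\psi)\dd\nu_1-\iota\int\phi_2(y,\psi)\dd\nu_2,\qquad\text{with }\phi_1\ge0\ge\phi_2 .
\]
Choose $\varsigma$ so small that $|\psi(x,s)-\psi(y,s)|<\delta$ for $|x-y|<\varsigma$ and $s\le T'$.

Let $\iota=1$. The first term is nonpositive. In the second, $K(x,\xi,y,\psi(y,s))\neq0$ forces $\xi>\psi(y,s)+\delta>\psi(x,s)$. There $\chi_1(s)=0$ at admissible times, so the second term is zero.

Let $\iota=-1$. The second term is nonpositive. In the first, $K(x,\psi(x,s),y,\eta)\ne0$ forces $\eta<\psi(y,s)$. There $\chi_2(s)=1$ at admissible times, so the first term is zero.

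\emph{Step 3: the kinetic measures.} Let $w'(\xi,\eta)=\varphi'(\eta)\rho(\xi-\eta)$, so that $(\partial_\xi+\partial_\eta)w=w'$. Hence
\[
\partial_\xi\phi_1\ge\la1-\chi_2,-\partial_\eta K\ra-(\rho*|\varphi'|)(\xi),\qquad
\partial_\eta\phi_2\ge\la\chi_1,\partial_\xi K\ra-|\varphi'(\eta)| .
\]
Both brackets are nonnegative at every time, since $\chi_i(s\pm)$ is nonincreasing in the level. For a.e.\ $s$ they equal $\int_y\kappa\,w(\xi,u_2)$ and $\int_x\kappa\,w(u_1,\eta)$. By (vi), the two terms containing $q_1$ and $q_2$ therefore sum to at most
\[
\int_{[0,t]}\rho*|\varphi'|\dd q_1+\int_{[0,t]}|\varphi'|\dd q_2-\int_0^t\!\!\int_{x,y}\kappa\,w(u_1,u_2)\sum_{i=1}^2\Phi'(u_i)|\nabla u_i|^2\dd s .
\]

\emph{Step 4: the remaining terms.} Define
\[
H_1(r_1,r_2)=\int_{r_2}^\infty w(r_1,\eta)\dd\eta,\qquad H_2(r_1,r_2)=-\int_0^{r_1}w(\xi,r_2)\dd\xi ,
\]
and define $P_1,P_2$ in the same way with $w'$ in place of $w$. Then $H_i$ and $P_i$ vanish unless $r_i\in J$, and
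\[
\partial_1H_1=w+P_1,\qquad\partial_2H_2=w+P_2,\qquad\partial_2H_1=\partial_1H_2=-w .
\]
For a.e.\ $s$ we have $\phi_1=\int_y\kappa H_1(\xi,u_2)$ and $\phi_2=\int_x\kappa H_2(u_1,\eta)$. Integrating by parts, which (v) allows,
\[
\nabla_x\phi_1=-\int_y\kappa\,w(\xi,u_2)\nabla u_2,\qquad\nabla_y\phi_2=-\int_x\kappa\,w(u_1,\eta)\nabla u_1 .
\]
Collect all terms, with $w,H_i,P_i$ evaluated at $(u_1,u_2)$:
\begin{equation}\label{eq:Z}
\begin{aligned}
Z(t\pm)\le{}&Z(0-)+\int_{[0,t]}\rho*|\varphi'|\dd q_1+\int_{[0,t]}|\varphi'|\dd q_2+\int_0^t\!\!\int_{x,y}\kappa\,w\,\mathcal Q\dd s\\
&+\sum_{i=1}^2\int_0^t\!\!\int_{x,y}\kappa\Big(\big(P_iR_i-H_i\nabla\cdot g(u_i)\big)\dd s-H_iG_{k,i}\cdot\mathrm dB^k_s\Big),
\end{aligned}
\end{equation}
where
\[
\mathcal Q=A_1\cdot\nabla u_2+A_2\cdot\nabla u_1+R_1+R_2-G_{k,1}\cdot G_{k,2}-\sum_{i=1}^2\Phi'(u_i)|\nabla u_i|^2 .
\]
The bound for $Z(t-)$ follows from the bound for $Z(t)$ by taking left limits.

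\emph{Step 5: $\varsigma\to0$.} Each integrand against $\kappa$ is a bounded continuous function of $(u_1(x),u_2(y))$ times one of two kinds of factor. It is either an $L^1$ function of one variable, or a scalar product of an $L^2$ function of $x$ with an $L^2$ function of $y$. The stochastic integrands are dominated in $L^2$ by (v). Continuity of translations, dominated convergence and Doob's inequality let us put $y=x$ in \eqref{eq:Z}. The convergence is in probability, uniformly in $t$. On the diagonal,
\begin{align*}
\mathcal Q={}&-\big(\Phi'(u_1)\nabla u_1-\Phi'(u_2)\nabla u_2\big)\cdot(\nabla u_1-\nabla u_2)\\
&+\tfrac12\big(\sigma'(u_1)-\sigma'(u_2)\big)f_k\big(G_{k,1}\cdot\nabla u_2-G_{k,2}\cdot\nabla u_1\big)\\
&+\tfrac12\big(\sigma(u_1)-\sigma(u_2)\big)\nabla f_k\cdot(G_{k,1}-G_{k,2}).
\end{align*}
Since $\Phi'>0$, and $\Phi',\sigma,\sigma'$ are Lipschitz on $J$, this gives
\begin{equation}\label{eq:Q}
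w\mathcal Q\le C\,\one_{\{0<u_1-u_2<2\delta\}}\one_{\{u_1,u_2\in J\}}\big(1+|\nabla u_1|^2+|\nabla u_2|^2\big).
\end{equation}

\emph{Step 6: $\delta\to0$.} The integral of the right side of \eqref{eq:Q} tends to zero by dominated convergence. Also $\rho*|\varphi'|\to|\varphi'|$ uniformly. Boundedly and pointwise,
\[
H_i\to(-1)^{i+1}\one_{\{r_1>r_2\}}\varphi(r_i),\qquad P_i\to(-1)^{i+1}\one_{\{r_1>r_2\}}\varphi'(r_i).
\]
The function $u_1\wedge u_2$ satisfies (v). It coincides, together with its gradient, with $u_2$ on $\{u_1>u_2\}$ and with $u_1$ elsewhere. So the second line of \eqref{eq:Z} tends to the left side of \eqref{eq:ibp} for $v=u_1$, minus the same expression for $v=u_1\wedge u_2$.

Finally, for every $\omega$ and $t$, continuity of translations gives $Z(t\pm)\to\la\chi_1(t\pm)(1-\chi_2(t\pm)),\varphi\ra$. Passing to almost surely convergent subsequences yields \eqref{eq:double}.
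\end{proof}

\begin{thm}\label{thm:unique}
Let $(u_i,\nu_i,q_i)$, $i=1,2$, be triples with $\iota(u_i-\psi)\le0$ and $\nu_i(\{\psi=0\})=0$. The last condition is automatic if $\iota=-1$ or $\psi>0$. Then the following hold almost surely.
\begin{itemize}
\item[(a)] $u_i$ has a version in $C([0,T);L^1(\T^d))$ with $u_i(0)=u_{i,0}$, and $\nu_i,q_i$ charge no time $t<T$. In particular $(u_i,\nu_i)$ is a stochastic kinetic solution.
\item[(b)] For every $t<T$, $\ \|(u_1(t)-u_2(t))^+\|_1\le\|(u_{1,0}-u_{2,0})^+\|_1$.
\item[(c)] If $u_{1,0}=u_{2,0}$, then $u_1=u_2$ and $\nu_1=\nu_2$.
\end{itemize}
\end{thm}

\begin{proof}
Take $\varphi=\varphi_L$ in \eqref{eq:double} and let $L\to\infty$. By Lemma \ref{lem:entropy}, almost surely for all $t<T$,
\begin{equation}\label{eq:contr}
\la\chi_1(t\pm),1-\chi_2(t\pm)\ra\le\|(u_{1,0}-u_{2,0})^+\|_1 .
\end{equation}
Apply this to two copies of one triple $(u,\nu,q)$. It shows that $\chi(t\pm)$ takes only the values $0$ and $1$. By monotonicity, $\chi(t\pm)=\one_{\{\xi<u(t\pm)\}}$ for some $u(t\pm)\in L^1(\T^d)$. We use the version $u(t)=u(t+)$. Then \eqref{eq:contr} is (b).

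For (a), note that by \eqref{eq:kin} and separability, almost surely for all $t$ and $\phi$,
\begin{equation}\label{eq:jump}
\la\chi(t)-\chi(t-),\phi\ra+\int_{\{t\}}\partial_\xi\phi\dd q+\iota\int_{\{t\}}\phi(x,\psi)\dd\nu=0 .
\end{equation}
Along a subsequence of $L$, almost surely $\int_{[0,t]}|\varphi_L'|\dd q\to0$ for all $t<T$. Fix such an $\omega$ and any $t\in[0,T)$. Let $v\in C^1(\T^d)$ satisfy $\iota(\psi(\cdot,t)-v)\ge0$, and take $\phi=\varphi_L(\xi)\arctan(\xi-v(x))$. The last term of \eqref{eq:jump} is then nonnegative. Letting $L\to\infty$,
\begin{equation}\label{eq:arctan}
\la\chi(t)-\chi(t-),\arctan(\xi-v)\ra+\int_{\{t\}}\frac{\mathrm dq}{1+(\xi-v)^2}\le0 .
\end{equation}
The function $u(t-)$ satisfies the constraint. So it is an a.e.\ limit of such functions $v$: mollify it and shift by the modulus of continuity of $\psi(\cdot,t)$. Since $\chi(t)-\chi(t-)$ has the sign of $\xi-u(t-)$, we obtain $\chi(t)=\chi(t-)$. Now \eqref{eq:arctan} shows that $q$ does not charge $t$, and \eqref{eq:jump} shows the same for $\nu$.

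Thus $\chi$ is weak-$*$ continuous and $\chi(0)=\chi_0$. The mass $\|u(t)\|_1$ is continuous by \eqref{eq:entropy} with $S(r)=r$. Hence, as $s\to t$,
\[
\|u(s)-u(t)\|_1=\|u(s)\|_1+\|u(t)\|_1-2\la\chi(s),\chi(t)\ra\to0 .
\]
This gives (iii). The measures are predictable, being adapted and continuous in time.

In (c), $u_1=u_2$ by (b). Subtract the two identities (viii) with $\phi=\theta(x,s)\varphi_L(\xi)$, where $\theta$ is $C^1$ and supported in $\T^d\times[0,t]$, $t<T$. This gives
\[
\Big|\int\theta\,\varphi_L(\psi)\dd(\nu_1-\nu_2)\Big|\le\sup|\theta|\int_{[0,t]}|\varphi_L'|\dd(q_1+q_2).
\]
Letting $L\to\infty$ yields $\nu_1=\nu_2$.
\end{proof}

\section{Existence of stochastic kinetic solutions}\label{sec:exist}

For lower obstacles the solution need not be bounded, so some growth condition is required. Put $\Theta(r)=\int_0^r\sqrt{\Phi'}$.

\begin{assumption}[lower obstacles only]\label{ass:lower}
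We have $|\sigma(r)|\le c(1+r)$, and one of the following holds.
\begin{itemize}
\item[(a)] For some $m\ge1$, $\Phi(r)\le c(1+r^m)$, $\ |g(r)|\le c(1+r+\Theta^2(r))$, and $\E\|u_0\|_2^2+\E\|u_0\|_1^{m+1}<\infty$.
\item[(b)] $\sigma^2(r)+|g(r)|\le c(1+r)$.
\end{itemize}
\end{assumption}

Case (a) is contained in conditions 2 and 3 of \cite[Assumption 4.4]{LZ} with $p=2$, together with the moments of \cite[Remark 4.2]{LZ}. Case (b) covers the extension to $L^1$ data mentioned in that remark, under the growth condition that \cite{FG} requires for it. Moments cannot simply be dropped in (a): if $\sigma(r)=r$, then (iv) and \eqref{eq:mass} force $\E\|u_0\|_1^2<\infty$.

\begin{thm}\label{thm:exist}
Suppose that $\iota=1$ and $\psi>0$, or that $\iota=-1$ and Assumption \ref{ass:lower} holds. Then a stochastic kinetic solution exists.
\end{thm}

If $\iota=1$, solutions take values in $[0,M]$, so we may multiply $\sigma$ by a smooth cutoff equal to one on $[0,M+1]$. We may therefore assume $|\sigma(r)|\le c(1+r)$ in both cases.

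We use the following special case of \cite[Theorem 1.1]{FG}, in the version for random $L^1$ data proved in Section 5 of that paper.

\begin{thm}[Fehrman--Gess]\label{thm:FG}
Let the noise satisfy Assumption \ref{ass:data}(i). Let $\Phi(0)=0$, and let $\Phi'$ be positive, Lipschitz, and constant near $0$ and near $\infty$. Let $\sigma\in C^{1,1}$ and $g\in C^1$ have compact support in $(0,\infty)$. Then for every nonnegative $\mathcal F_0$-measurable $u_0\in L^1(\Omega\times\T^d)$ there is a triple $(u,0,q)$ such that almost surely $u\in C([0,T];L^1(\T^d))$ and $u(0)=u_0$.
\end{thm}

We now define the scheme. Let $\Phi_n'=\Phi'\circ\pi_n$ and $\Phi_n(0)=0$. Obtain $\sigma_n,g_n$ by multiplying $\sigma,g$ by a function in $C_c^\infty((0,\infty))$ equal to one on $[1/n,n]$. Let $t_j=jT2^{-n}$ for $0\le j\le 2^n$, and $u_n(0)=u_0$. On $[t_j,t_{j+1})$ let $u_n$ be given by Theorem \ref{thm:FG}, with coefficients $\Phi_n,\sigma_n,g_n$ and initial value $u_n(t_j)$. For $0<t_j<T$ set
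\[
u_n(t_j)=\begin{cases}u_n(t_j-)\wedge\psi(\cdot,t_j),&\iota=1,\\ u_n(t_j-)\vee\psi(\cdot,t_j),&\iota=-1.\end{cases}
\]
Write $r_-=u_n(t_j-)$ and $r_+=u_n(t_j)$. Then $r_+=\psi$ wherever $r_+\ne r_-$, and integration by parts gives
\[
\int_{r_-}^{r_+}\phi\dd\xi=-\iota|r_+-r_-|\,\phi(x,\psi)-\int_{r_-\wedge r_+}^{r_-\vee r_+}|\xi-r_-|\,\partial_\xi\phi\dd\xi .
\]
Accordingly, let
\[
\nu_n=\sum_j|r_+-r_-|\dd x\,\delta_{t_j},\qquad
\lambda_n=\sum_j|\xi-r_-|\one_{\{r_-\wedge r_+<\xi<r_-\vee r_+\}}\dd x\dd\xi\,\delta_{t_j}.
\]
Let $q_n$ be the sum of $\lambda_n$ and the kinetic measures of the successive intervals. Then \eqref{eq:mass} and \eqref{eq:kin} hold. Condition (vii) is preserved, since for $N>M$ the $\lambda_n$-mass of $\{N\le\xi\le N+1\}$ is at most $\sum_j\|(r_--N)^+\|_1$.

So $(u_n,\nu_n,q_n)$ is a triple for the $n$th coefficients, $\nu_n(\{\psi=0\})=0$, and every $t_j<T$ is admissible for $u_n$. In particular \eqref{eq:entropy} holds for $u_n$. Once $\operatorname{supp}h\subset(1/n,n)$, it holds with the functions $e_h,\gamma_h$ of the \emph{original} coefficients.

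\begin{lem}\label{lem:est}
\begin{itemize}
\item[(a)] For all $p<\infty$ and compact $J\subset(0,\infty)$, the variables $\nu_n(Q_T)$ and $q_n(\T^d\times J\times[0,T))$ are bounded in $L^p(\Omega)$, uniformly in large $n$.
\item[(b)] The sequence $u_n(t)$ converges in $L^1(\Omega\times\T^d)$ for every $t<T$, and $u_n$ converges in $L^1(\Omega\times Q_T)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For fixed $h$, the integrands of $I_h[u_n]$ are bounded. By the Burkholder--Davis--Gundy inequality, $\sup_t|I_h[u_n](t)|$ is bounded in every $L^p(\Omega)$.

If $\iota=1$, then $\nu_n(Q_T)\le\|u_0\|_1\le M$. If $\iota=-1$, take $h\ge0$ with integral one and support in $(M,M+1)$, and $S'(0)=0$. Then $S'(\psi)=0$ and $r-M-1\le S(r)\le r$. So \eqref{eq:entropy} gives
\[
\nu_n([0,t])=\|u_n(t)\|_1-\|u_0\|_1\le M+1+I_h[u_n](t).
\]
Next take $h\ge\one_J$ and $S'(\infty)=0$. Then $S$ and $S'$ are bounded, and \eqref{eq:entropy} gives
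\[
\int_{[0,t]}h\dd q_n\le C+C\nu_n(Q_T)+I_h[u_n](t).
\]

(b) By (a) and \eqref{eq:mass}, $\E\|u_n(t)\|_1\le C$. Fix $t<T$, let $L$ be large and $n>e^{2L}$. Below, $\epsilon_L$ denotes quantities that tend to zero as $L\to\infty$ and do not depend on $n$. Since $\sigma$ grows at most linearly, \eqref{eq:inf} gives $|e_{b_L}(x,r)|\le Cr/L$. Together with \eqref{eq:zero},
\begin{equation}\label{eq:small}
|\E I_{a_L}[v](t)|+|\E I_{b_L}[v](t)|\le\epsilon_L\qquad\text{for predictable }0\le v\le u_n .
\end{equation}
We apply \eqref{eq:entropy} twice.

First take $S'=(1-\varphi_L)\one_{\{\xi>1\}}$, so that $h=b_L$. Then $S'(\psi)=0$, and $\E\int_xS(u_0)\le\E\|(u_0-e^L)^+\|_1=\epsilon_L$.

Then take $S'=(\varphi_L-1)\one_{\{\xi<1\}}$, so that $h=a_L$ and $-e^{-L}\le S\le0$. Here $\iota S'(\psi)\ge0$ on $\T^d\times[0,t]$. This is clear if $\iota=-1$. If $\iota=1$ it holds as soon as $e^{-L}<\min_{\T^d\times[0,t]}\psi$, which is where we use $\psi>0$.

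The two identities yield
\begin{equation}\label{eq:tails}
\E\la\chi_n(t),1-\varphi_L\ra+\E\int_{[0,t]}|\varphi_L'|\dd q_n\le\epsilon_L .
\end{equation}

Now let $n\ge l>e^{2L}$. The grids are nested, so all times charged by $\nu_l$ are admissible for $u_n$. The coefficients of the two schemes agree near $\operatorname{supp}\varphi_L$. Hence Lemma \ref{lem:double} applies to the pair $(u_n,u_l)$ if $\iota=1$, and to $(u_l,u_n)$ if $\iota=-1$. With \eqref{eq:small} and \eqref{eq:tails} it gives
\[
\E\big\|\big(\iota(u_n(t)-u_l(t))\big)^+\big\|_1\le\epsilon_L .
\]
The bounded sequence $\mu_n=\iota\,\E\|u_n(t)\|_1$ therefore satisfies $\mu_n\le\mu_l+\epsilon_L$ for $n\ge l>e^{2L}$. So it converges. Since $|r|=2r^+-r$,
\[
\E\|u_n(t)-u_l(t)\|_1\le2\epsilon_L+|\mu_n-\mu_l| ,
\]
and $u_n(t)$ is Cauchy. Dominated convergence in $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
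Let $u$ be the limit in Lemma \ref{lem:est}. It has a predictable version, as each $u_n$ does. We construct $\nu$ and $q$ such that $(u,\nu,q)$ is a triple with $\iota(u-\psi)\le0$. Theorem \ref{thm:unique}(a) then shows that $(u,\nu)$ is a solution.

\emph{Step 1: the equation.} Use Lemma \ref{lem:est}(a) and the Banach--Alaoglu theorem in the dual of $L^2(\Omega;C_0)$, as in \cite[Section 4]{DV}. Along a subsequence we obtain random measures $\nu,q\ge0$ such that
\[
\int\theta\dd\nu_n\rightharpoonup\int\theta\dd\nu,\qquad\int\phi\dd q_n\rightharpoonup\int\phi\dd q\qquad\text{weakly in }L^2(\Omega)
\]
for all $\theta\in C_c(Q_T)$ and $\phi\in C_c(\T^d\times(0,\infty)\times[0,T))$. We extend $q$ by zero to $t=T$. Weak limits preserve $\mathcal F_t$-measurability and $L^p$ bounds. So $\nu$ and $q$ are adapted, $q$ is locally finite, and $\nu(Q_T)\in L^p(\Omega)$ for all $p<\infty$. Condition (ii) passes to the limit.

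By (vi) for $q_n$ and Lemma \ref{lem:est}(a), $\nabla\pi_N(u_n)$ is bounded in $L^2(\Omega\times Q_T)$. It therefore converges weakly to $\nabla\pi_N(u)$, which proves (v). As $u_n\to u$ in measure, for every bounded continuous $\beta$ we have
\begin{equation}\label{eq:weak}
\beta(x,u_n,t)\nabla\pi_N(u_n)\rightharpoonup\beta(x,u,t)\nabla\pi_N(u)\quad\text{weakly in }L^2(\Omega\times Q_T).
\end{equation}
Fix $\phi$ in (viii). For large $n$ the original coefficients may be used. The integrands in $D(\phi)$ and in the It\^o integral are then sums of terms of the form \eqref{eq:weak} and of bounded continuous functions of $(x,u_n,t)$, multiplied in the It\^o integral by $f_k$ or $\nabla f_k$. The It\^o integral is a bounded linear map, hence weakly continuous. So all terms of (viii) converge weakly in $L^2(\Omega)$, and (viii) holds in the limit.

For (vi), let $\phi\ge0$ be a test function and $Y\ge0$ a bounded random variable. Apply \eqref{eq:weak} with $\beta=\sqrt{\phi\Phi'}$ and multiply by $\sqrt Y$. Weak lower semicontinuity of the $L^2$ norm gives
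\[
\E\Big[Y\int_{Q_T}\phi(x,u,t)\Phi'(u)|\nabla u|^2\Big]\le\lim_n\E\Big[Y\int\phi\dd q_n\Big]=\E\Big[Y\int\phi\dd q\Big].
\]

\emph{Step 2: the constraint.} Let $0\le\phi\in C_c^1(\T^d\times(0,\infty))$. Let $U\subset[0,T)$ be a closed interval whose endpoints are grid points, such that $\iota(\xi-\psi(x,t))>0$ on $\operatorname{supp}\phi\times U$. Put
\[
z_n(t)=\E\la\chi_n(t),\phi\ra\ \text{ if }\iota=1,\qquad z_n(t)=\E\la1-\chi_n(t),\phi\ra\ \text{ if }\iota=-1 .
\]
By \eqref{eq:kin} and the bounds above, the total variation of $z_n$ is at most a constant $C_\phi$. Also $z_n$ vanishes at the grid points in $U$. Therefore $\int_Uz_n\dd t\le C_\phi T2^{-n}\to0$. Countably many sets $\{\phi>0\}\times U$ cover $\{\iota(\xi-\psi)>0\}$, so $\iota(u-\psi)\le0$ a.e.

\emph{Step 3: conditions (iv) and (vii).} Let $h\ge0$ be supported in $(M,\infty)$ and let $S'(0)=0$. Take expectations in \eqref{eq:entropy} for $u_n$ and let $n\to\infty$:
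\begin{equation}\label{eq:lim}
\E\int_xS(u(t))+\E\int_{[0,t)}h\dd q\le\E\int_xS(u_0)+\E\int_0^t\!\!\int_xe_h(x,u)\dd s .
\end{equation}
Condition (iv) is clear if $\iota=1$, and also under Assumption \ref{ass:lower}(b). Under Assumption \ref{ass:lower}(a), choose $\one_{[M+1,N]}\le h\le\one_{(M,2N)}$ with $\int|h'|=2$. Then $S(r)\le r^2/2$, and by \eqref{eq:eh},
\[
|e_h(x,r)|\le C\big(1+(r\wedge2N)^2\big)\le C(1+S(r)),
\]
uniformly in $N$. Gronwall's lemma, (vi) and Fatou's lemma as $N\to\infty$ give
\[
\sup_{t<T}\E\|u(t)\|_2^2+\E\int_{Q_T}\one_{\{u>M+1\}}\Phi'(u)|\nabla u|^2<\infty .
\]
In particular $\sigma(u)\in L^2$. Put $\ell=M+1+2\|u(t)\|_1$. The function $(\Theta(u)-\Theta(\ell))^+$ vanishes on at least half of the torus, and $\Theta^2(\ell)\le\ell\,\Phi(\ell)$. By Poincar\'e's inequality,
\[
\|\Theta(u(t))\|_2^2\le C\int_x\one_{\{u>M+1\}}\Phi'(u)|\nabla u|^2+C\big(1+\|u(t)\|_1^{m+1}\big).
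\]
Since $\|u(t)\|_1\le\|u_0\|_1+\nu(Q_T)\in L^{m+1}(\Omega)$, we conclude that $g(u)\in L^1$. This proves (iv).

Finally, let $h$ in \eqref{eq:lim} be a translate of a fixed bump, with $\one_{[N,N+1]}\le h\le\one_{(N-1,N+2)}$. By \eqref{eq:eh},
\[
\E q(\T^d\times[N,N+1]\times[0,T))\le3\,\E\|(u_0-N+1)^+\|_1+C\,\E\int_{Q_T}\one_{\{u>N-1\}}\sigma_*^2(u).
\]
The right side tends to zero by (iv) and condition 5 of Assumption \ref{ass:coef}. This proves (vii).
\end{proof}

\appendix
\section{Upper obstacles with zeros}\label{app}

In both examples $\iota=1$, $\T=\mathbb R/\mathbb Z$, $\Phi(r)=r$ and $g=0$. Both satisfy Assumptions 2.1, 3.1 and 4.4 of \cite{LZ}, with $p=2$.

\begin{example}[Uniqueness and contraction fail]
Let $\sigma=0$ and $\psi(x)=2|\sin\pi x|$. Let $0\le u\le\psi$ be continuous, lie in $L^2(0,T;H^1(\T))$, have nonincreasing mass, and solve the heat equation on $\{u>0\}$. Put
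\[
q=\delta_0(\xi-u)|\partial_xu|^2,\qquad\nu=\delta_0(\mathrm dx)\otimes\big(-\mathrm d\|u(t)\|_1\big).
\]
Test functions in (viii) vanish near $\xi=0$. Hence (viii) follows from the chain rule on $\{u>0\}$, and $\nu$ does not contribute to it because $\psi(0)=0$. Condition (ii) holds by the choice of $\nu$, and the other conditions are immediate. So $(u,\nu)$ is a solution. This applies to
\[
u_1=2e^{-\pi^2t}|\sin\pi x|\qquad\text{and}\qquad u_2=e^{-4\pi^2t}|\sin2\pi x|\le u_1 .
\]
But $\|u_1(t)-u_2(t)\|_1=\frac2\pi(2e^{-\pi^2t}-e^{-4\pi^2t})$ is strictly increasing near $t=0$.

It also applies to the solution $u_3$ of the heat equation on $(0,1)$ with zero boundary values and initial datum $|\sin2\pi x|$, since $u_3\le u_1$ by the maximum principle. Now $u_2$ and $u_3$ have the same initial datum, but $u_3(\frac12,t)>0=u_2(\frac12,t)$ for $t>0$.
\end{example}

\begin{example}[Existence fails]\label{ex:exist}
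Let $\sigma(r)=\sqrt r$, $f_1=1$, and $f_k=0$ for $k\ge2$. This is the classical Dean--Kawasaki equation. Let $\psi=\psi(x)\ge0$ be continuous, not identically zero, and zero on an open interval $V$. Let $u_0=\psi$, and suppose that $(u,\nu)$ is a solution.

Choose $0\le\theta\in C^2(\T)$ with $\theta''=-1$ outside $V$. Choose a nonincreasing $\alpha\in C^1_c([0,T))$ with $\alpha(0)=1$. Take $\phi=\alpha(t)\theta(x)\varphi_L(\xi)$ in (viii). Here $R=0$ and $A=(1+\frac1{8u})\partial_xu$, and $u=0$ on $V$. Therefore
\[
D(\phi)=\alpha\int_x\theta''\Lambda_L(u)=-\alpha\int_x\Lambda_L(u),\qquad\text{where }\Lambda_L(r)=\int_0^r\Big(1+\frac1{8\xi}\Big)\varphi_L(\xi)\dd\xi .
\]
The left side of (viii) is nonnegative. The terms containing $\nu$ and $a_L$ on the right are nonpositive, and the It\^o integral has mean zero. Hence
\[
\E\int_{Q_T}\alpha\,\Lambda_L(u)\le\sup\theta\,\Big(\|u_0\|_1+\E\int_{[0,T)} b_L\dd q\Big).
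\]
By Lemma \ref{lem:entropy}(a), the right side stays bounded as $L\to\infty$. But $\Lambda_L(r)\uparrow\infty$ for every $r>0$. So $u=0$ a.e.\ on $\{\alpha>0\}$, which contradicts (iii).
\end{example}

\begin{thebibliography}{99}
\bibitem{Be} F.~Berthelin, Numerical flux-splitting for a class of hyperbolic systems with unilateral constraint, \emph{ESAIM Math. Model. Numer. Anal.} 37 (2003), 479--494.
\bibitem{CP} G.-Q.~Chen and B.~Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 645--668.
\bibitem{DGG} K.~Dareiotis, M.~Gerencs\'er and B.~Gess, Entropy solutions for stochastic porous media equations, \emph{J. Differential Equations} 266 (2019), 3732--3763.
\bibitem{Dean} D.~S.~Dean, Langevin equation for the density of a system of interacting Langevin processes, \emph{J. Phys. A} 29 (1996), L613--L617.
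\bibitem{DV} A.~Debussche and J.~Vovelle, Scalar conservation laws with stochastic forcing, \emph{J. Funct. Anal.} 259 (2010), 1014--1042; arXiv:1001.5415.
\bibitem{DL} K.~Du and R.~Liu, Well-posedness of the obstacle problem for stochastic nonlinear diffusion equations: an entropy formulation, arXiv:2404.02547.
\bibitem{FG} B.~Fehrman and B.~Gess, Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise, \emph{Arch. Ration. Mech. Anal.} 248 (2024), Paper No.~20; arXiv:2108.08858.
\bibitem{Kaw} K.~Kawasaki, Microscopic analyses of the dynamical density functional equation of dense fluids, \emph{J. Stat. Phys.} 93 (1998), 527--546.
\bibitem{LZ} R.~Liu and R.~Zhang, Well-posedness of the obstacle problem for generalized Dean--Kawasaki equation, arXiv:2605.15501.
\bibitem{LZ2} R.~Liu and R.~Zhang, Well-posedness and large deviations for the obstacle problem of first-order stochastic conservation laws, arXiv:2607.28238.
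\bibitem{Mo} J.-J.~Moreau, Evolution problem associated with a moving convex set in a Hilbert space, \emph{J. Differential Equations} 26 (1977), 347--374.
\bibitem{Va} J.~L.~V\'azquez, Nonexistence of solutions for nonlinear heat equations of fast-diffusion type, \emph{J. Math. Pures Appl.} 71 (1992), 503--526.
\bibitem{YW} T.~Yamada and S.~Watanabe, On the uniqueness of solutions of stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.
\end{thebibliography}

\end{document}
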